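\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\cnt}{\mathsf{cnt}}
\newcommand{\til}{\mathsf{til}}
\newcommand{\Pone}{\mathsf{\#P_1}}
\newcommand{\SEXP}{\mathsf{\#EXP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\Top}{\mathit{Top}}
\newcommand{\Bottom}{\mathit{Bottom}}
\newcommand{\Left}{\mathit{Left}}
\newcommand{\Right}{\mathit{Right}}

\title{Counting Permutations that Avoid a Finite Set of Patterns\\ Captures $\Pone$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
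The pattern avoidance counting problem asks for the number $|\Av_n(F)|$ of permutations of length $n$ that avoid a fixed finite set $F$ of patterns. Garrabrant and Pak showed that some of these sequences cannot be computed in time polynomial in $n$ unless $\mathsf{EXP}=\oplus\mathsf{EXP}$. Their argument works modulo $2$, and it leaves open whether the exact count is complete for a counting class. We settle this question. For every function $f\in\Pone$ we construct a finite set $F$ such that $|\Av_n(F)|$ is the sum of an explicit P-recursive sequence and a polynomially padded copy of $f$. Hence there is a single $F$ for which the problem is $\Pone$-complete when $n$ is written in unary and $\SEXP$-complete when $n$ is written in binary, in both cases with one oracle query. All of these sequences are computable in polynomial time if and only if $\Pone\subseteq\FP$, and otherwise they admit no dichotomy between tractable and complete cases.
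\end{abstract}

\section{Introduction}

We study the problem of counting pattern-avoiding permutations. A finite set $F$ of permutations is fixed, and the task is to compute the number $|\Av_n(F)|$ of permutations of length $n$ that contain no member of $F$ as a pattern. These sequences are among the most studied objects of enumerative combinatorics \cite{Vat15}. Wilf \cite{Wilf} proposed to judge a formula by the cost of evaluating it, and an algorithm that runs in time polynomial in $n$ is now called a \emph{Wilfian formula}. Klazar \cite{Kla} and Vatter \cite{Vat15} asked whether every sequence $|\Av_n(F)|$ has one.

Garrabrant and Pak \cite{GP} gave a negative answer under the assumption $\mathsf{EXP}\ne\oplus\mathsf{EXP}$. They simulate an automaton by two sets $F,F'$ so that the number of accepting paths agrees with $|\Av_n(F)|-|\Av_n(F')|$ \emph{modulo~$2$}. The natural strengthening, which to our knowledge goes back to \cite{GP,Pak}, is that the exact count for one set $F$ is $\SEXP$-complete. With $n$ in unary, the corresponding class is Valiant's $\Pone$ \cite{Val}. Neither statement follows from hardness of the parity.

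A closely related problem is weighted first-order model counting. A permutation is a set with two linear orders, and Kuang, K\r{u}la, Ku\v{z}elka, Wang and Wang \cite{KKKWW} proved that weighted model counting for two-variable logic with two linear orders is $\Pone$-hard. Their key idea is that counting requires an \emph{exact} grid. A structure into which a grid merely maps is enough for undecidability, but it says nothing about the number of tilings. They therefore list the cells row by row in one order, obtain the vertical neighbors from the other order, and eliminate every model that is not a true grid.

One might expect their theorem to transfer directly to pattern avoidance, but there are three obstacles. First, their $m\times m$ grid, read as a permutation, contains every pattern of length $m$. Second, they eliminate the unwanted models with existential axioms, cardinality constraints and weights. A set of forbidden patterns offers only universal axioms and the weight $1$. Third, a class that contains a grid also contains every subset of it, and all these damaged copies are counted. We need a different grid and an exact account of everything else in the class.

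\subsection{Our Contributions}

We prove that for every $f\in\Pone$ there are a finite set $F$, an increasing polynomial $N$ and a P-recursive sequence $g$ with a Wilfian formula such that
\[
|\Av_n(F)|=\begin{cases} g(n)+f(k) & \text{if } n=N(k),\\ g(n) & \text{if $n$ is not a value of $N$.}\end{cases}
\]
The proof has three steps. First, we build an exact grid from three increasing sequences. It is characterized by universal axioms together with a single existential axiom. Next, we remove the existential axiom by inclusion--exclusion, generating the signs with a small permutation class whose generating function has a pole at $-1$. Finally, we show that any signed sum of the resulting counts is, up to a known term, the counting sequence of \emph{one} finitely based class.

There are three consequences. One set $F$ is both $\Pone$-complete and $\SEXP$-complete. The question of Klazar and Vatter has a positive answer exactly when $\Pone\subseteq\FP$, so the hypothesis of \cite{GP} is replaced by the weakest possible one. Moreover, every function in $\Pone$ is polynomial-time equivalent to some sequence $|\Av_n(F)|$, which rules out a dichotomy unless $\Pone\subseteq\FP$.

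\subsection{Related Work}

Our first step follows the plan of \cite{KKKWW}, including the row-by-row listing of the cells and the reduction from counting tilings. See \cite{Toth,Kuz} for further $\Pone$-hardness results in model counting. The second step adapts the Skolemization by negative weights of Van den Broeck, Meert and Darwiche \cite{VMD}. Its analogue modulo $2$, where no signs are needed, is the involution of \cite{GP}. The third step uses a standard device from descriptive complexity, which counts a lexicographically first witness (see \cite{SST}).

Chen and Xie \cite{CX} recently proved Pak's conjecture \cite{Pak} that counting the tilings of a square by a fixed set of polyominoes can be $\SEXP$-complete. For permutations, simpler examples that are not P-recursive are now known \cite{Vat26,ZJ}, but failing to be P-recursive does not imply computational hardness. Bodirsky and Elsheikh \cite{BE} study the complexity of listing the avoiders. Guti\'errez, Ikenmeyer and Panova \cite{GIP} ask which single patterns can be counted in $\mathsf{\#L}$.

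\section{Preliminaries}

\subsection{Permutations and Patterns}

We regard a permutation as a finite set of \emph{points} with two linear orders, $<_1$ (left to right) and $<_2$ (bottom to top), up to isomorphism. It \emph{contains} the pattern $\sigma$ if some subset of its points is isomorphic to $\sigma$, and \emph{avoids} $\sigma$ otherwise. We write $\Av(F)$ for the class of permutations that avoid every member of $F$, and $\Av_n(F)$ for those of length $n$.

The \emph{direct sum} $\sigma\oplus\sigma'$ places $\sigma'$ above and to the right of $\sigma$. Every permutation is uniquely a direct sum of \emph{indecomposable} ones, and these are the connected components of its inversion graph.

Let $\delta_\ell$ be the decreasing permutation of length $\ell$, and let $D_\ell(n)=|\Av_n(\{\delta_\ell\})|$. A sequence is \emph{P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients. This property is preserved by sums, shifts, multiplication by polynomials, and changes to finitely many terms \cite[Section 6.4]{Sta}.

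\begin{lemma}[\cite{Sch,Ges}]\label{lem:gessel}
For every fixed $\ell$, the sequence $D_\ell$ is P-recursive and computable in time polynomial in $n$.
\end{lemma}

The algorithm sums the squared numbers of standard Young tableaux, given by the hook length formula, over the polynomially many shapes with fewer than $\ell$ rows.

\subsection{Universal Formulas over Two Linear Orders}

A first-order formula with equality is \emph{universal} if it is equivalent to $\forall\bar y\,\psi$ with $\psi$ quantifier-free, and \emph{existential} if its negation is universal. Universal formulas are closed under conjunction, disjunction and universal quantification.

Avoiding a pattern is a universal sentence over $\{<_1,<_2\}$. Conversely, a permutation violates a universal sentence with $v$ quantifiers if and only if some set of at most $v$ of its points does. Hence \emph{every universal sentence defines a class $\Av(F)$ with $F$ finite}.

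\begin{definition}[Tuple Count]
For a formula $\varphi(z_1,\dots,z_a)$ over $\{<_1,<_2\}$, let $\cnt_\ell(\varphi,n)$ be the number of pairs $(\pi,\bar z)$ such that $\pi\in\Av_n(\{\delta_\ell\})$, $\bar z$ is an $a$-tuple of points of $\pi$, and $\pi\models\varphi(\bar z)$.
\end{definition}

\subsection{Complexity}

A function $f:\mathbb N\to\mathbb N$ is in $\Pone$ if $f(k)$ is the number of accepting paths of a polynomial-time nondeterministic machine on input $1^k$. It is \emph{$\Pone$-complete} if, in addition, every function in $\Pone$ can be computed in polynomial time with an oracle for $f$, all arguments being unary. The class $\SEXP$ consists of the numbers of accepting paths of nondeterministic machines that run in time $2^{\mathrm{poly}(|x|)}$ on binary words $x$.

For finite $F$, a machine can guess a permutation and test it for each pattern in polynomial time. So $|\Av_n(F)|$ is in $\Pone$, and it is in $\SEXP$ when $n$ is written in binary.

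\section{Universality of Pattern Avoidance}

In this section we pass from a function in $\Pone$ to a tiling problem, then to a family of structures called diagrams, then to a signed sum of tuple counts, and finally to a set of forbidden patterns. Every step is an exact identity between counts.

\subsection{The Tiling Problem}

\begin{definition}[Bordered Tiling Problem]
A \emph{tiling system} consists of a finite set $\mathcal T$ of tiles, relations $R_H,R_V\subseteq\mathcal T^2$, and subsets $\Top,\Bottom,\Left,\Right$ of $\mathcal T$. A \emph{tiling} of the $m\times m$ grid assigns a tile to each cell so that
\begin{itemize}
\item each tile is related by $R_H$ to the tile on its right and by $R_V$ to the tile below it, and
\item a tile is in $\Top$ exactly when its cell is in the first row, and likewise for the other three borders.
\end{itemize}
We denote the number of tilings by $\til(m)$.
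\end{definition}

The next lemma is the usual tableau construction, arranged so that the side length determines the input.

\begin{lemma}\label{lem:tiling}
For every $f\in\Pone$ there are a tiling system and a polynomial $T$ with nonnegative integer coefficients and $T(k)\ge k+2$ such that $\til(T(k))=f(k)$ for all $k$, and $\til(m)=0$ whenever $m$ is not a value of $T$.
\end{lemma}

\begin{proof}
Take a machine for $f$ with several one-way infinite tapes. Run it alongside a deterministic polynomial clock, and let it idle deterministically if it accepts early. We may thus assume that every accepting path on $1^k$ has exactly $T(k)$ steps, that its last step moves no head, and that the accepting state has no outgoing transition. The heads then stay within the first $T(k)$ cells.

Row $i$ of the grid describes step $i$. A tile records four border flags and the transition $\theta$ used in this step. For each tape it also records the symbol in its cell before the step, and two bits telling whether the head is in the cell before and after the step. We impose the following constraints.
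\begin{itemize}
\item If a head is present before the step, the symbol is the one that $\theta$ reads. If $\theta$ does not move a head, its two bits agree.
\item Horizontal neighbors have the same $\theta$, and each moving head passes between them as $\theta$ prescribes. No head enters or leaves the grid through the left or right border.
\item For vertical neighbors, the lower transition starts in the state in which the upper one ends. The lower tile holds the symbols and head positions that result from the upper tile.
\item In the first row, $\theta$ starts in the initial state, the heads are exactly in the first cell, and the work tapes are blank. The input tape holds only $1$s and blanks, and no $1$ follows a blank. In the last row, $\theta$ ends in the accepting state.
\end{itemize}
A tiling of the $m\times m$ grid is then the same as a number $k\le m$ together with an accepting path of $m$ steps on $1^k$ that stays within $m$ cells. This forces $m=T(k)$, and $T$ is injective.
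\end{proof}

\subsection{The Grid Diagram}

We first build the grid in an intermediate kind of structure. Some of its elements have no vertical position, and Section~\ref{sec:signs} will use that free coordinate to store colors and signs.

\begin{definition}[Diagram]
Let $\Gamma$ be a finite set of colors. A \emph{diagram} is a finite set, partitioned into \emph{skeleton points}, \emph{switches} and \emph{tile points}, together with
\begin{itemize}
\item a linear order $<_1$ on all elements,
\item a linear order $<_2$ on the skeleton points, such that the permutation they form avoids $\delta_4$,
\item a color from $\Gamma$ for each tile point, and
\item seven constants, each naming an element.
\end{itemize}
For a sentence $\Theta$ and a formula $\gamma(x)$ about diagrams, $H(\Theta,\gamma,n)$ is the number of diagrams with $n$ elements, up to isomorphism, that satisfy $\Theta$ and in which every switch satisfies $\gamma$.
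\end{definition}

\begin{definition}[Standard Diagram]\label{def:standard}
Let $1\le m<M$. A \emph{standard diagram} with parameters $(M,m)$ has the skeleton points
\[
p_j=(6j,\;3j)\quad(0\le j\le M),\qquad q_j=(6j-7,\;3j+1),\quad r_j=(6(j+m)-3,\;3j-1)\quad(1\le j\le M),
\]
where the two coordinates give $<_1$ and $<_2$. For $1\le j\le M$ it also has a switch $s_j$ with first coordinate $6j-5$, and a tile point $t_j$ of any color with first coordinate $6j-4$. We put
\[
u_j=(p_{j-1},p_j,q_j,r_j,s_j,t_j).
\]
Six constants name the tuple $o=u_1$, and the seventh names $b=p_M$.
\end{definition}

Such a diagram has $5M+1$ elements and determines its parameters. The gap between $p_{j-1}$ and $p_j$ represents cell $j$ of the grid in row-by-row order. The point $q_j$ certifies that these two points are neighbors. The point $r_j$ lies in gap $j$ vertically and in gap $j+m$ horizontally, so it links a cell to the one below it.

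\begin{example}
For $M=4$ and $m=2$, the two orders are
\begin{align*}
<_1:&\quad q_1\,p_0\,s_1\,t_1\;\; q_2\,p_1\,s_2\,t_2\;\; q_3\,p_2\,s_3\,t_3\;\; r_1\;\; q_4\,p_3\,s_4\,t_4\;\; r_2\;\; p_4\;\; r_3\,r_4,\\
<_2:&\quad p_0\;\; r_1\,p_1\,q_1\;\; r_2\,p_2\,q_2\;\; r_3\,p_3\,q_3\;\; r_4\,p_4\,q_4.
\end{align*}
\end{example}

In an arbitrary diagram, call a tuple $u=(p,p',q,r,s,t)$ a \emph{unit} if $p,p',q,r$ are skeleton points, $s$ is a switch, $t$ is a tile point, and
\[
q<_1p<_1s<_1t<_1p'<_1r,\qquad p<_2r<_2p'<_2q.
\]
We write $p(u),p'(u),\dots$ for its entries. For units $u$ and $v$, define
\[
u\to v\iff p'(u)=p(v),\qquad\quad u\downarrow v\iff p(v)<_1r(u)<_1p'(v).
\]
All three notions are quantifier-free, which is what allows us to use them in universal axioms.

\begin{lemma}\label{lem:units}
The units of a standard diagram are exactly $u_1,\dots,u_M$. Moreover, $u_j\to u_i$ if and only if $i=j+1$, and $u_j\downarrow u_i$ if and only if $i=j+m$.
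\end{lemma}

\begin{proof}
The coordinates show that each $u_j$ is a unit, and they give the statements about $\to$ and $\downarrow$.

Each of the sequences $(q_j)$, $(p_j)$, $(r_j)$ is increasing. A point $p_i$ to the left of $q_j$ is below it, and a point $r_i$ to the left of $p_j$ or $q_j$ is below it. Hence every decreasing triple consists of some $q_j$, some $p_i$ and some $r_h$, in this order.

Let $(p,p',q,r,s,t)$ be a unit. Then $q,p',r$ is a decreasing triple, so $q=q_j$, $p'=p_i$ and $r=r_h$. Since $p_i$ is below and to the right of $q_j$, we have $i\in\{j-1,j\}$. No element lies between $q_j$ and $p_{j-1}$ in $<_1$, so $i=j$. The elements between $q_j$ and $p_j$ in $<_1$ are, in order, $p_{j-1},s_j,t_j$ and possibly $r_{j-m},q_{j+1}$. This forces $(p,s,t)=(p_{j-1},s_j,t_j)$. Finally, $p_{j-1}<_2r_h<_2p_j$ gives $h=j$.
\end{proof}

\begin{lemma}\label{lem:grid}
For every tiling system there are a set $\Gamma$, a universal sentence $\Theta$ and an existential formula $\gamma(x)$ such that
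\[
H(\Theta,\gamma,n)=\begin{cases}\til(m)&\text{if } n=5m^2+1\text{ with } m\ge2,\\ 0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\mathcal T\times\{0,1\}$. We denote the first six constants by $o$ and the seventh by $b$. The formula $\gamma(x)$ says:
\begin{quote}
there is a unit $u$ with $s(u)=x$ such that $p'(u)=b$ or $u\to u'$ for some unit $u'$.
\end{quote}

\step{Building the Skeleton}
We impose the following universal axioms, where $u,u',v,v'$ range over all units.
\begin{itemize}
\item[(A1)] The tuple $o$ is a unit. Two units with the same switch are equal.
\item[(A2)] The elements $q(u),p(u),s(u),t(u)$ are consecutive in $<_1$.
\item[(A3)] The three lowest skeleton points are $p(o),r(o),p'(o)$. If $u\to u'$, then $p'(u),q(u),r(u'),p'(u')$ are consecutive in $<_2$, in this order. If $p'(u)=b$, then $b$ and $q(u)$ are the two highest skeleton points.
\item[(A4)] Every switch and every tile point lies between $p(o)$ and $b$ in $<_1$. The only ones between $p(u)$ and $p'(u)$ are $s(u)$ and $t(u)$.
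\item[(A5)] We have $r(o)<_1b$. If $u\to u'$, then $r(u)<_1r(u')$. If $u\to u'$ and $u\downarrow v$, then $v\to v'$ implies $u'\downarrow v'$, and $p'(v)=b$ implies $b<_1r(u')$.
\end{itemize}
By Lemma~\ref{lem:units}, every standard diagram satisfies (A1)--(A5), and all of its switches satisfy $\gamma$.

Conversely, consider any diagram with these two properties, and put $u_1=o$. If $p'(u_j)\ne b$, then $\gamma(s(u_j))$ and (A1) give a unit $u_{j+1}$ with $u_j\to u_{j+1}$. The points $p'(u_j)$ move strictly to the right, so the sequence ends with a unit $u_M$ such that $p'(u_M)=b$. Name the entries of $u_j$ as in Definition~\ref{def:standard}. We make three observations.
\begin{enumerate}
\item By (A3), the list $p_0,r_1,p_1,q_1,\dots,r_M,p_M,q_M$ contains every skeleton point exactly once, in the order $<_2$. By (A4), the remaining elements are exactly the $s_j$ and the $t_j$.
\item By (A2), each block $q_j\,p_{j-1}\,s_j\,t_j$ is an interval of $<_1$. The blocks are disjoint, they occur in the order of $j$, and $p_M$ comes after all of them. Only the positions of the $r_j$ remain to be determined.
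\item Since $p_1<_1r_1<_1p_M$, we have $u_1\downarrow u_{m+1}$ for some $1\le m<M$. By (A5) and induction, $u_j\downarrow u_{j+m}$ for all $j\le M-m$, and the remaining $r_j$ follow $p_M$ in the order of $j$. For $j\le M-m$, the point $r_j$ therefore comes directly after the block that ends with $t_{j+m}$.
\end{enumerate}
Thus the diagram is standard, with parameters $(M,m)$.

\step{Closing the Square}
In a standard diagram, let $(c_j,\beta_j)\in\mathcal T\times\{0,1\}$ be the color of $t_j$. We require the following whenever the indices involved lie between $1$ and $M$.
\begin{itemize}
\item[(C1)] $c_j\in\Top$ if and only if $j\le m$, and $c_j\in\Bottom$ if and only if $j>M-m$.
\item[(C2)] For $j\le m$, we have $c_j\in\Right$ if and only if $j=m$. Also, $c_{j+m}\in\Right$ if and only if $c_j\in\Right$.
\item[(C3)] $c_1\in\Left$. Also, $c_{j+1}\in\Left$ if and only if $c_j\in\Right$.
\item[(C4)] $\beta_1=1$, $\beta_j=0$ for $2\le j\le m+1$, and $\beta_{j+m+1}=\beta_j$.
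\item[(C5)] The conditions $\beta_j=1$ and $c_j\in\Right$ hold together if and only if $j=M$.
\item[(C6)] $(c_j,c_{j+m})\in R_V$. If $c_j\notin\Right$, then $(c_j,c_{j+1})\in R_H$.
\end{itemize}
Each requirement is expressed by a universal sentence that quantifies over units. The indices $j+1$ and $j+m$ are reached through $\to$ and $\downarrow$. The tests on $j$ are quantifier-free:
\begin{gather*}
j=1\iff u_j=o,\qquad j=M\iff p'(u_j)=b,\qquad j>M-m\iff b<_1r(u_j),\\
j\le m\iff p'(u_j)<_1r(o),\qquad j\le m+1\iff p(u_j)<_1r(o).
\end{gather*}
For $j\le m$ the unit $u_{j+1}$ exists, and $j=m$ if and only if $o\downarrow u_{j+1}$. Let $\Theta$ be the conjunction of (A1)--(A5) and these sentences.

Condition (C2) says that $c_j\in\Right$ exactly when $m$ divides $j$. Condition (C4) says that $\beta_j=1$ exactly when $j=1+i(m+1)$ for some $i\ge0$. The least positive integer with both properties has $i=m-1$ and equals $m^2$. So (C5) amounts to $M=m^2$, and then $m<M$ means $m\ge2$.

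The bits $\beta_j$ are uniquely determined. Conditions (C1)--(C3) and (C6) say precisely that $c_1,\dots,c_{m^2}$, read row by row, is a tiling. Hence the diagrams counted by $H$ are in bijection with the tilings of the $m\times m$ grids for $m\ge2$.
\end{proof}

\subsection{Implementing the Existential Axiom by Signs}\label{sec:signs}

The condition that every switch satisfies $\gamma$ is not universal. We will allow switches that violate $\gamma$ to be marked, and give a set of $h$ marks the weight $(-1)^h$. A universal formula cannot test the parity of $h$. We obtain the sign instead from the number of ways to arrange the marked switches vertically.

Let $\mathcal U$ be the set of all direct sums of the indecomposable permutations
\[
1,\qquad 21,\qquad 231,\ 312,\ 321,\qquad 2341,\ 4123,\ 2413,\ 3142,
\]
including the empty sum. Let $w_h$ be the number of members of $\mathcal U$ of length $h$, and put $w_h=0$ for $h<0$.

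\begin{lemma}\label{lem:sign}
The set $\mathcal U$ is defined by a universal sentence, its members avoid $\delta_4$, and for all $h\ge0$,
\[
w_h-2w_{h-1}+w_{h-2}-4w_{h-3}=(-1)^h.
\]
\end{lemma}

\begin{proof}
The list includes all indecomposable permutations of length at most $3$. An indecomposable pattern can occur only inside one component, and a connected graph with at least five vertices has a connected set of exactly five vertices. Hence a permutation is in $\mathcal U$ if and only if it avoids all indecomposable permutations of length $5$ and the unlisted ones of length $4$. The latter include $\delta_4$. Finally,
\[
\sum_{h\ge0}w_hx^h=\frac1{1-x-x^2-3x^3-4x^4}=\frac1{(1+x)(1-2x+x^2-4x^3)}.
\]
Multiplying by $1-2x+x^2-4x^3$ gives the identity.
\end{proof}

\begin{lemma}\label{lem:skolem}
Let $\Theta$ be universal and $\gamma$ existential. Put $\kappa=|\Gamma|+2$ and $\ell=|\Gamma|+9$. There are universal formulas $\varphi_0,\dots,\varphi_3$ over $\{<_1,<_2\}$ such that for all $n$,
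\[
H(\Theta,\gamma,n)=\cnt_\ell(\varphi_0,n+\kappa)-2\,\cnt_\ell(\varphi_1,n+\kappa)+\cnt_\ell(\varphi_2,n+\kappa)-4\,\cnt_\ell(\varphi_3,n+\kappa).
\]
\end{lemma}

\begin{proof}
The formula $\varphi_0$ has $\kappa+7$ free variables. It states that the first $\kappa$ of them, called \emph{dividers}, are the leftmost $\kappa$ points and form an increasing sequence. It also states that the other seven are not dividers.

\step{Reading a Diagram from a Permutation}
The heights of the dividers split the remaining points into $|\Gamma|+3$ horizontal bands. We use one band for the skeleton points, one for the tile points of each color, one for \emph{unmarked} switches and one for \emph{marked} switches. Membership in a band is quantifier-free. The seven free variables serve as the constants. The formula $\varphi_0$ further states that
\begin{itemize}
\item the skeleton band avoids $\delta_4$, the color bands and the unmarked band are increasing, and the marked band forms a member of $\mathcal U$;
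\item the resulting diagram satisfies $\Theta$; and
\item no marked switch satisfies $\gamma$.
\end{itemize}
Here the quantifiers of $\Theta$ and $\gamma$ range over the non-dividers, and their symbol $<_2$ applies only inside the skeleton band. All of these conditions are universal.

They also imply that a decreasing subsequence has at most $1+3+|\Gamma|+1+3<\ell$ points. So the restriction to $\Av(\{\delta_\ell\})$ in the definition of $\cnt_\ell$ excludes nothing.

The pairs counted by $\cnt_\ell(\varphi_0,n+\kappa)$ are now in bijection with the triples $(\mathcal D,B,\sigma)$ in which $\mathcal D\models\Theta$ is a diagram with $n$ elements, $B$ is a set of switches of $\mathcal D$ that violate $\gamma$, and $\sigma\in\mathcal U$ has length $|B|$. Indeed, such a triple determines $<_1$ by placing the dividers first, and it determines $<_2$ band by band.

\step{Canceling the Damaged Diagrams}
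For $i=1,2,3$, let $\varphi_i$ have $i$ further free variables $z_1,\dots,z_i$. In addition to $\varphi_0$, it states that $z_1,\dots,z_i$ is an increasing sequence of marked switches, and that every other marked switch lies above and to the right of $z_i$.

Such a sequence is unique if it exists, and it exists exactly when $\sigma=(12\cdots i)\oplus\sigma'$ with $\sigma'\in\mathcal U$. For given $\mathcal D$ and $B$ there are $w_{|B|-i}$ such choices of $\sigma$. By Lemma~\ref{lem:sign}, the right-hand side of the claimed identity equals
\[
\sum_{\mathcal D\models\Theta}\ \sum_{B}(-1)^{|B|}.
\]
The inner sum runs over all subsets of the set of switches that violate $\gamma$. It equals $1$ if there is no such switch, and $0$ otherwise.
\end{proof}

\subsection{Implementing Signed Counts by Forbidden Patterns}

It remains to remove the free variables and the negative coefficients. The free variables will be represented by a long decreasing sequence that occurs exactly once. Deleting any point of this sequence leaves a permutation that avoids it, and we put \emph{all} such permutations into the class. Their number is known by Lemma~\ref{lem:gessel}.

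\begin{lemma}\label{lem:anchor}
Let $\ell\ge2$, and let $S(n)$ be an integer linear combination of finitely many counts $\cnt_\ell(\varphi,n)$ with $\varphi$ universal. Then there are a finite set $F$, integers $K\ge3$ and $\Delta\ge0$, and a polynomial $P$ with integer coefficients such that $\Av(\{\delta_K\})\subseteq\Av(F)$ and, for all sufficiently large $n$,
\[
|\Av_{n+\Delta}(F)|=D_K(n+\Delta)+P(n)D_\ell(n)+S(n).
\]
\end{lemma}

\begin{proof}
We first rewrite $S$ as a sum without signs, and then realize that sum.

\step{Removing Negative Coefficients}
Let $\varphi(\bar z)=\forall\bar y\,\psi(\bar z,\bar y)$, with $\psi$ quantifier-free and $\bar z$ of length $a$. Let $\prec$ be the lexicographic order on tuples induced by $<_1$. The formula
\[
\varphi'(\bar z,\bar y)=\lnot\psi(\bar z,\bar y)\land\forall\bar y'\,\bigl(\bar y'\prec\bar y\to\psi(\bar z,\bar y')\bigr)
\]
is universal. It holds for exactly one $\bar y$ if $\varphi(\bar z)$ fails, and for none otherwise. Therefore
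\[
n^aD_\ell(n)-\cnt_\ell(\varphi,n)=\cnt_\ell(\varphi',n).
\]
We apply this to each negative term and repeat formulas according to their multiplicities. This gives a polynomial $P$ and universal formulas $\varphi_1,\dots,\varphi_J$ with
\begin{equation}\label{eq:positive}
P(n)D_\ell(n)+S(n)=\sum_{i=1}^J\cnt_\ell(\varphi_i,n).
\end{equation}
We may assume $J\ge1$ by adding a formula that is always false.

\step{Normalizing the Free Variables}
We make three changes, each of which preserves \eqref{eq:positive} for large $n$.
\begin{enumerate}
\item Split each formula according to the equalities among its free variables, and identify equal variables. Each formula now states that its free variables are distinct.
\item Give all formulas the same number $a\ge1$ of free variables. To add a variable, require it to be the leftmost point not named by the others. This condition is universal and has exactly one solution.
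\item Split each formula according to the two orders on its free variables, and rename the variables. Each $\varphi_i$ now states that $z_1<_1\dots<_1z_a$ and that $z_h$ is the $\rho_i(h)$-th highest of them, for a fixed permutation $\rho_i$.
\end{enumerate}
We keep the symbol $J$ for the number of formulas. We also add to each $\varphi_i$ the statement that the permutation avoids $\delta_\ell$.

\step{Placing the Anchor}
Put $\lambda_i=\ell+i(a+1)$ for $1\le i\le J$, and $K=\lambda_J+a+1$. An \emph{anchor} in a permutation is a decreasing sequence $d_1,\dots,d_K$, listed from left to right. The other points form its \emph{content}. A content point $y$ is in \emph{box $i$} if
\[
d_{\lambda_i}<_1y<_1d_{\lambda_i+a+1}\qquad\text{and}\qquad d_{a+2}<_2y<_2d_1.
\]
The boxes are pairwise disjoint.

Suppose that the whole content lies in box $i$. Define a \emph{virtual point} $z_h$, for $1\le h\le a$, with the horizontal position of $d_{\lambda_i+h}$ and the height of $d_{1+\rho_i(h)}$. The content and the virtual points together form a permutation $\pi'$ with a distinguished tuple $\bar z$.

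This construction can be reversed in exactly one way. Given $(\pi',\bar z)$ with $\bar z$ ordered as $\varphi_i$ prescribes, delete $\bar z$ and insert an anchor as follows.
\begin{itemize}
\item Horizontally, $d_1,\dots,d_{\lambda_i}$ precede all of $\pi'$, the next $a$ anchor points take the positions of $\bar z$, and the rest follow all of $\pi'$.
\item Vertically, $d_1$ is above all of $\pi'$, the next $a$ anchor points take the heights of $\bar z$, and the rest are below all of $\pi'$.
\end{itemize}

We claim that if the content lies in box $i$ and avoids $\delta_\ell$, then the anchor is the only one in the permutation. Consider a decreasing subsequence that includes a content point $y$. Each anchor point in it is either above $y$, and so has index at most $a+1$, or to the right of $y$, and so has index greater than $\lambda_i$. The length of the subsequence is therefore at most
\[
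(a+1)+(\ell-1)+(K-\lambda_i)\le K-1,
\]
which proves the claim.

\step{Obtaining the Forbidden Patterns}
The statement $\pi'\models\varphi_i(\bar z)$ is expressed by a universal formula $\varphi_i^*(d_1,\dots,d_K)$. To obtain it, replace each universal quantifier by a quantifier over the content together with a finite conjunction over the virtual points. A comparison between a content point and a virtual point becomes a comparison with the appropriate anchor point. An atom involving only virtual points, or equating a virtual point with a content point, has a fixed truth value.

Let $\Psi$ be the sentence stating that for every anchor,
\begin{itemize}
\item every content point is in some box, and any two content points are in the same box; and
\item for each $i$ and every content point $y$, if $y$ is in box $i$ then $\varphi_i^*(d_1,\dots,d_K)$ holds.
\end{itemize}
This sentence is universal, so it defines a class $\Av(F)$ with $F$ finite.

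Let $\Delta=K-a$ and $n>a$, and consider the permutations of length $n+\Delta$. All $D_K(n+\Delta)$ of them that have no anchor satisfy $\Psi$. If one of them has an anchor and satisfies $\Psi$, its content is nonempty, lies in a single box $i$, and avoids $\delta_\ell$. The anchor is then unique by the claim. So the permutation determines $i$ and a pair $(\pi',\bar z)$ counted by $\cnt_\ell(\varphi_i,n)$.

Conversely, the reverse construction turns each such pair into a permutation of length $n+\Delta$. By the claim it has a unique anchor, and hence it satisfies $\Psi$. The two maps are mutually inverse, so
\[
|\Av_{n+\Delta}(F)|=D_K(n+\Delta)+\sum_{i=1}^J\cnt_\ell(\varphi_i,n).
\]
The lemma follows from \eqref{eq:positive}.
\end{proof}

Combining the three steps gives our main result.

\begin{theorem}\label{thm:main}
For every $f\in\Pone$ there are a finite set $F$ of permutations, a nonconstant polynomial $N$ with nonnegative integer coefficients, and a P-recursive integer sequence $g$ computable in time polynomial in $n$, such that for all $n$,
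\[
|\Av_n(F)|=\begin{cases} g(n)+f(k) & \text{if } n=N(k)\text{ for some }k\in\mathbb N,\\ g(n) & \text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Take the tiling system and the polynomial $T$ from Lemma~\ref{lem:tiling}, and take $\Theta$ and $\gamma$ from Lemma~\ref{lem:grid}. By Lemma~\ref{lem:skolem}, there is an integer linear combination $S$ of universal tuple counts with $S(n)=H(\Theta,\gamma,n-\kappa)$ for $n\ge\kappa$. Thus $S(n)=f(k)$ if $n=5T(k)^2+1+\kappa$, and $S(n)=0$ for all other $n\ge\kappa$. Apply Lemma~\ref{lem:anchor} to $S$, and set
\[
N(k)=5T(k)^2+1+\kappa+\Delta,\qquad g(n)=D_K(n)+P(n-\Delta)\,D_\ell(n-\Delta).
\]
The identity holds for all large $n$. We define the finitely many remaining values of $g$ so that it holds for every $n$. By Lemma~\ref{lem:gessel}, $g$ has the stated properties.
\end{proof}

\section{Hardness of Counting Pattern-Avoiding Permutations}

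We now apply Theorem~\ref{thm:main} to a universal counting function. Functions in $\SEXP$ have exponentially long values, so the time spent on an oracle answer is measured against the length of that answer. Our reductions make one query and then perform one subtraction.

\begin{theorem}\label{thm:complete}
There are a finite set $F$ and a sequence $g$, computable in time polynomial in $n$, with the following properties.
\begin{enumerate}
\item For every $f\in\Pone$ there is a polynomial-time map $1^k\mapsto1^n$ with $f(k)=|\Av_n(F)|-g(n)$.
\item For every $f\in\SEXP$ there is a polynomial-time map $x\mapsto n$, with $n$ in binary, such that $f(x)=|\Av_n(F)|-g(n)$.
\end{enumerate}
Thus computing $|\Av_n(F)|$ is $\Pone$-complete for unary $n$ and $\SEXP$-complete for binary $n$.
\end{theorem}

\begin{proof}
Write a positive integer as $j=2^a(2y+1)$. Read the binary expansion of $y$, after its leading $1$, as a self-delimiting description of a nondeterministic machine followed by a word $x$. Let $f_*(j)$ be the number of accepting paths of this machine on $x$ that have at most $2^a$ steps. Put $f_*(j)=0$ if $j=0$ or if $y$ cannot be read in this way. A path-by-path simulation takes time polynomial in $j$, so $f_*\in\Pone$. Let $F,N,g$ be given by Theorem~\ref{thm:main} for $f_*$.

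For $f\in\SEXP$ and an input $x$, let $y$ describe a machine for $f$ and the word $x$. Choose $a$ polynomial in $|x|$ so that $2^a$ bounds the running time. Then $f(x)=f_*(j)$, and $n=N(j)$ can be written in binary in polynomial time.

For $f\in\Pone$, use the machine that reads $k$ in binary, writes $1^k$ and runs a machine for $f$. Both $a$ and the length of $y$ can then be taken to be $O(\log(k+2))$. So $j$ and $N(j)$ are polynomially bounded in $k$.

Finally, Lemma~\ref{lem:anchor} shows that $\Av(F)$ contains all permutations avoiding $321$. The oracle answer is therefore at least the $n$-th Catalan number, and it has $\Omega(n)$ bits. Hence $g(n)$ is computed in time polynomial in the length of the answer.
\end{proof}

This determines exactly when the question of Klazar and Vatter has a positive answer.

\begin{corollary}
The sequence $|\Av_n(F)|$ has a Wilfian formula for every finite $F$ if and only if $\Pone\subseteq\FP$.
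\end{corollary}

\begin{proof}
Every such sequence is in $\Pone$, and one of them is $\Pone$-complete.
\end{proof}

Theorem~\ref{thm:main} also bounds the complexity of $|\Av_n(F)|$ from above, because the term $g$ is easy to compute. This allows us to transfer Ladner's delayed diagonalization \cite{Lad}.

\begin{corollary}
Every $f\in\Pone$ is polynomial-time Turing equivalent to $|\Av_n(F)|$ for some finite $F$. If $\Pone\not\subseteq\FP$, then there is a finite $F$ for which $|\Av_n(F)|$ is neither in $\FP$ nor $\Pone$-complete.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:main}, one can decide in time polynomial in $n$ whether $n=N(k)$, and find $k$ if so. Hence each of $f$ and $|\Av_n(F)|$ is computable from the other with at most one query. For the second statement, it therefore suffices to find a function in $\Pone$ that is neither in $\FP$ nor complete.

Let $f$ be $\Pone$-complete, so that $f\notin\FP$. Enumerate the clocked polynomial-time machines $A_i$ and oracle machines $B_i$. We define a nondecreasing function $e$ with $e(0)=0$, and we set $f'(k)=f(k)$ if $e(k)$ is even and $f'(k)=0$ otherwise.

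To compute $e(k+1)$, run $k$ steps of a brute-force search through $x=0,1,2,\dots$. If $e(k)=2i$, search for $x$ with $A_i(x)\ne f'(x)$. If $e(k)=2i+1$, search for $x$ with $B_i^{f'}(x)\ne f(x)$. Looking up $e(y)$ is charged $y+1$ steps, so only known values are used. Put $e(k+1)=e(k)+1$ if the search succeeds, and $e(k+1)=e(k)$ otherwise. Then $e$ is computable in time polynomial in $k$, so $f'\in\Pone$.

If $e$ were eventually $2i$, then $A_i$ would compute $f'$, and $f'$ would differ from $f$ in finitely many places. If $e$ were eventually $2i+1$, then $B_i$ would compute $f$ from an oracle with finite support. Both cases give $f\in\FP$. Hence $e$ is unbounded, so no $A_i$ computes $f'$ and no $B_i$ reduces $f$ to $f'$.
\end{proof}

\section{Discussions}

The first remaining question is whether a single pattern can give a $\Pone$-complete sequence. Our sets $F$ are very large, and the proof relies on the freedom to forbid each misplaced point by a separate pattern. It says nothing about $\Av(\{1324\})$, and it does not answer the question in \cite{GIP}.

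A second question is how small the hard class can be. Our classes avoid $\delta_{K+1}$ for a large $K$, although the skeleton of the grid already avoids $4321$. The additional decreasing points serve the colors, the signs and the anchor. On the other side, every finitely based proper subclass of $\Av(\{321\})$ has a rational generating function \cite{ABRV}. We do not know whether some finitely based subclass of $\Av(\{4321\})$ is $\Pone$-complete.

Lastly, Lemma~\ref{lem:anchor} uses little about permutations. It needs a linear order to select a first witness, and an anchor whose avoiders are easy to count. It would be interesting to obtain a similar theorem for labeled graphs with finitely many forbidden subgraphs, where no linear order is given.

\begin{thebibliography}{KKK+25}

\bibitem[ABRV19]{ABRV} M.~Albert, R.~Brignall, N.~Ru\v{s}kuc and V.~Vatter. Rationality for subclasses of 321-avoiding permutations. \emph{European J. Combin.} 78:44--72, 2019.

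\bibitem[BE26]{BE} M.~Bodirsky and M.~Elsheikh. Enumeration complexity of permutation classes. arXiv:2610.37940, 2026.

\bibitem[CX26]{CX} Q.~Chen and B.~Xie. Counting square tilings with a fixed set of polyominoes is \#EXP-complete. arXiv:2610.42063, 2026.

\bibitem[Ges90]{Ges} I.~M. Gessel. Symmetric functions and P-recursiveness. \emph{J. Combin. Theory Ser. A} 53:257--285, 1990.

\bibitem[GIP26]{GIP} \'A.~Guti\'errez, C.~Ikenmeyer and G.~Panova. Counting in logarithmic space. arXiv:2607.15881, 2026.

\bibitem[GP15]{GP} S.~Garrabrant and I.~Pak. Pattern avoidance is not P-recursive. arXiv:1505.06508, 2015. Conference version: Permutation patterns are hard to count, \emph{SODA}, 2016.

\bibitem[KKK+25]{KKKWW} Q.~Kuang, V.~K\r{u}la, O.~Ku\v{z}elka, Y.~Wang and Y.~Wang. Weighted first order model counting for two-variable logic with axioms on two relations. arXiv:2508.11515, 2025.

\bibitem[Kla10]{Kla} M.~Klazar. Some general results in combinatorial enumeration. In \emph{Permutation Patterns}, Cambridge University Press, 2010.

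\bibitem[Ku\v{z}26]{Kuz} O.~Ku\v{z}elka. Unary functions, automorphisms, and unlabeled first-order model counting. arXiv:2608.30580, 2026.

\bibitem[Lad75]{Lad} R.~E. Ladner. On the structure of polynomial time reducibility. \emph{J. ACM} 22:155--171, 1975.

\bibitem[Pak18]{Pak} I.~Pak. Complexity problems in enumerative combinatorics. \emph{Proc. ICM}, 2018. Expanded version: arXiv:1803.06636.

\bibitem[Sch61]{Sch} C.~Schensted. Longest increasing and decreasing subsequences. \emph{Canad. J. Math.} 13:179--191, 1961.

\bibitem[SST95]{SST} S.~Saluja, K.~V. Subrahmanyam and M.~N. Thakur. Descriptive complexity of \#P functions. \emph{J. Comput. System Sci.} 50:493--505, 1995.

\bibitem[Sta99]{Sta} R.~P. Stanley. \emph{Enumerative Combinatorics}, Vol.~2. Cambridge University Press, 1999.

\bibitem[TKZ+26]{Toth} J.~T\'oth, Q.~Kuang, K.~Zou, V.~K\r{u}la, Y.~Wang, Y.~Wang and O.~Ku\v{z}elka. Weighted first-order model counting over ordered domains. arXiv:2608.10877, 2026.

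\bibitem[Val79]{Val} L.~G. Valiant. The complexity of enumeration and reliability problems. \emph{SIAM J. Comput.} 8:410--421, 1979.

\bibitem[Vat15]{Vat15} V.~Vatter. Permutation classes. In \emph{Handbook of Enumerative Combinatorics}, CRC Press, 2015.

\bibitem[Vat26]{Vat26} V.~Vatter. An assortment of problems in permutation patterns: unimodality, equivalence, derangements, and sorting. arXiv:2602.16355, 2026.

\bibitem[VMD14]{VMD} G.~Van den Broeck, W.~Meert and A.~Darwiche. Skolemization for weighted first-order model counting. \emph{KR}, 2014.

\bibitem[Wil82]{Wilf} H.~S. Wilf. What is an answer? \emph{Amer. Math. Monthly} 89:289--292, 1982.

\bibitem[ZJ26]{ZJ} P.~Zinn-Justin. $q$-Difference equations for two classes of pattern avoiding permutations. arXiv:2608.09078, 2026.

\end{thebibliography}

\end{document}
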